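\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\nd}{\nabla^{\delta}}
\newcommand{\dd}{{\rm d}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\IK}{{\rm IK}}
\newcommand{\WW}{{\rm WW}}

\begin{document}
\begin{center}
{\Large\bf Convergence of the Isobe--Kakinuma model for water waves\\[0.5ex]
as its rank tends to infinity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the Isobe--Kakinuma model of rank $N$ over a flat or a variable bottom.
For fixed $N$ it is known to approximate water waves to a high order in the shallowness parameter $\delta$.
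We prove that it converges as $N\to\infty$, with no smallness assumption on $\delta$ or on the amplitude.
The model is solvable on a time interval independent of both $N$ and $\delta$.
When $\delta/N^2$ is small, its solution follows a regular water wave on the whole of any given interval on which that wave exists.
For fixed $\delta$ and data of Sobolev regularity $s$, the error in $H^m$ is $O((N^{-2}\log N)^{s-m})$, and this rate is optimal, logarithm included.
For analytic waves the convergence is exponential.
The estimates are uniform in $\delta$. They recover the known orders $O(\delta^{4N+2})$ and $O(\delta^{4[N/2]+2})$, which we also show to be optimal.
\end{abstract}

\section{Introduction}
This paper concerns gravity waves on an ideal fluid in irrotational motion.
We write $t$ for the time, $x\in\mathbf R^n$ for the horizontal coordinates and $z$ for the vertical one.
All variables are nondimensional, and $\delta\in(0,1]$ is the ratio of the mean depth to the horizontal length scale.
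Since one may take the depth itself as that scale, every finite depth is covered.
The fluid occupies the region $-1+b(x)<z<\eta(x,t)$, whose depth is $H=1+\eta-b$.
J.~C.~Luke \cite{Luke} found that the equations of motion are the Euler--Lagrange equations of
\[
\mathscr L(\Phi,\eta)=\int_{-1+b}^{\eta}\Bigl(\partial_t\Phi+\frac12|\nabla\Phi|^2+\frac12\delta^{-2}(\partial_z\Phi)^2+z\Bigr)\dd z .
\]
M.~Isobe \cite{Isobe} and T.~Kakinuma \cite{Kakinuma} derived model equations by restricting the velocity potential $\Phi$ to finitely many vertical profiles.
The polynomial choice
\begin{equation}\label{ansatz}
\Phi=\sum_{i=0}^N(z+1-b(x))^{p_i}\phi_i(x,t)
\end{equation}
leads to the Isobe--Kakinuma model of rank $N$,
\begin{equation}\label{IK}
\begin{cases}
\displaystyle H^{p_i}\partial_t\eta=\sum_{j=0}^NL_{ij}\phi_j\qquad(i=0,\ldots,N),\\
\displaystyle \sum_{j=0}^NH^{p_j}\partial_t\phi_j+\eta+\frac12\bigl(|\nabla\Phi|^2+\delta^{-2}(\partial_z\Phi)^2\bigr)\big|_{z=\eta}=0 .
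\end{cases}
\end{equation}
Here, with the convention $0/0=0$,
\begin{align*}
L_{ij}f={}&-\nabla\cdot\Bigl(\frac{H^{p_i+p_j+1}}{p_i+p_j+1}\nabla f-\frac{p_jH^{p_i+p_j}}{p_i+p_j}f\nabla b\Bigr)
-\frac{p_iH^{p_i+p_j}}{p_i+p_j}\nabla b\cdot\nabla f\\
&+\frac{p_ip_jH^{p_i+p_j-1}}{p_i+p_j-1}(\delta^{-2}+|\nabla b|^2)f .
\end{align*}
As in \cite{Iguchi}, two cases are considered:
\begin{itemize}
\item[(H1)] $b=0$ and $p_i=2i$;
\item[(H2)] $b$ is general and $p_i=i$.
\end{itemize}
We put
\[
\nu=2[p_N/2]+1,\qquad \eps=\delta/N^2 .
\]
Thus $2\nu=4N+2$ in the case (H1) and $2\nu=4[N/2]+2$ in the case (H2).
We always assume $p_N\ge2$, which leaves out only the models with the same order of accuracy as the shallow water equations.
Then $\max\{3,N\}\le\nu\le3N$.

The full problem, in the form due to V.~E.~Zakharov \cite{Zakharov} and W.~Craig and C.~Sulem \cite{CS}, reads
\begin{equation}\label{WW}
\partial_t\eta=\Lambda\phi,\qquad
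\partial_t\phi+\eta+\frac12|\nabla\phi|^2-\delta^2\frac{(\Lambda\phi+\nabla\eta\cdot\nabla\phi)^2}{2(1+\delta^2|\nabla\eta|^2)}=0 .
\end{equation}
Here $\Lambda\phi=(\delta^{-2}\partial_z\Phi-\nabla\eta\cdot\nabla\Phi)|_{z=\eta}$, and $\Phi$ solves $\Delta\Phi+\delta^{-2}\partial_z^2\Phi=0$ with $\Phi=\phi$ on the surface and $\delta^{-2}\partial_z\Phi=\nabla b\cdot\nabla\Phi$ on the bottom.

Local solvability of \eqref{IK} is due to Y.~Murakami and T.~Iguchi \cite{MI} and R.~Nemoto and T.~Iguchi \cite{NI}.
The work closest to ours is that of T.~Iguchi \cite{Iguchi}, which extends \cite{Iguchi1}.
It shows that for fixed $N$ and small $\delta$ the solutions of \eqref{IK} and \eqref{WW} differ by $O(\delta^{2\nu})$ on a short time interval.
V.~Duch\^ene and T.~Iguchi found the canonical form of the model \cite{DI1} and extended the justification to interfacial waves \cite{DI2}.
In these estimates the constants and the time interval depend on $N$ in an unspecified way, and more than $2\nu$ derivatives of the data are required.
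So they do not tell whether a given wave is approximated better when $N$ is increased.
Such convergence is what one expects of a hierarchy of models; see the introduction of \cite{DI2}, and \cite[Chapter D]{Duchene} for a comparison of hierarchies.
To our knowledge it has not been proved for \eqref{IK}.

We show that the relevant small parameter is $\eps=\delta/N^2$.
For a wave of Sobolev regularity $s$, and with constants independent of $N$ and $\delta$, we obtain
\begin{equation}\label{summary}
\|\eta^\IK-\eta^\WW\|_{H^m}\lesssim
\begin{cases}
\eps^{\min\{2\nu,\,s-m-3\}}&\text{in general},\\
(\eps\log(1/\eps))^{s-m}&\text{if }\delta\ge e^{-N},\\
\min\{(C\delta)^{2\nu},e^{-N/C}\}&\text{if the wave is analytic}.
\end{cases}
\end{equation}
Neither the second rate nor the exponent $2\nu$ can be improved.

The main point is stability uniformly in $N$.
The linearized model has the structure of the linearized water wave equations, except for terms that contain the defect $r$ of the kinematic boundary condition.
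These terms cost a factor $N^3$ through inverse inequalities, whereas $r=O(N^{-4})$.
Several of our tools are borrowed.
The good unknown is due to S.~Alinhac \cite{Alinhac}, and Lemma \ref{L:shape} is a Galerkin version of the shape derivative formula of D.~Lannes \cite{Lannes05}.
The model is viewed as a Galerkin method in \cite{Duchene}, and the doubling of the order in $\delta$ by duality is the idea of \cite{Iguchi}.
For linear elliptic problems, polynomial dimension reduction was analyzed by M.~Vogelius and I.~Babu\v ska \cite{VB}.
The resolution of boundary layers by polynomials, which lies behind the scale $N^{-2}$, was studied by C.~Schwab and M.~Suri \cite{SS}.

The paper is arranged as follows.
Section \ref{S:main} states the results.
Section \ref{S:ell} contains the elliptic and approximation estimates.
In Sections \ref{S:lin} and \ref{S:top} we prove energy estimates that are uniform in $N$ and $\delta$.
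Section \ref{S:cons} treats the consistency, Section \ref{S:just} the error estimates, and Section \ref{S:opt} their optimality.

\section{Main results}\label{S:main}
{\bf Notation}.
We write $\|\cdot\|_l$ for the norm of $H^l(\mathbf R^n)$, $\|\cdot\|=\|\cdot\|_0$, and $(\cdot,\cdot)$ for the bilinear $L^2$ pairing.
Sobolev indices are integers.
We put $t_0=[n/2]+1$ and $l_0=t_0+7$, and we fix an integer
\[
s\ge n+30 .
\]
For $U=(\eta,\phi)$ we put $\|U\|_{(l)}=\|\eta\|_l+\|\nabla\phi\|_{l-1}$.
The tensor of all $i$-th derivatives is $\nabla^i$, and $\dd G[\,\cdot\,]$ is the Fr\'echet derivative of $G$.
Unless the contrary is said, the constants $C$ and those implied by $\lesssim$ are independent of $N$ and $\delta$.

\medskip
Solutions of \eqref{IK} satisfy the compatibility conditions $\sum_j(L_{ij}-H^{p_i}L_{0j})\phi_j=0$.
Given $U=(\eta,\phi)$, exactly one function $\Phi_N$ of the form \eqref{ansatz} satisfies these conditions and equals $\phi$ on the surface; see \cite{DI1} or Lemma \ref{L:LM}.
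We put $\Lambda_N\phi=\sum_jL_{0j}\phi_j$.
The rank $N=\infty$ refers to the full problem: $\Phi_\infty$ is the exact potential and $\Lambda_\infty=\Lambda$.
For $N\le\infty$ let
\begin{gather*}
Z_N=\partial_z\Phi_N|_{z=\eta},\qquad Z_N'=\partial_z^2\Phi_N|_{z=\eta},\qquad u_N=\nabla\phi-Z_N\nabla\eta,\\
r_N=\delta^{-2}Z_N-u_N\cdot\nabla\eta-\Lambda_N\phi .
\end{gather*}
Note that $r_\infty=0$. Both \eqref{IK} and \eqref{WW} take the form
\begin{equation}\label{sys}
\partial_tU=\F_N(U):=\Bigl(\Lambda_N\phi,\ -\eta-\frac12|u_N|^2-\frac12\delta^{-2}Z_N^2+Z_N\Lambda_N\phi\Bigr).
\end{equation}
The Rayleigh--Taylor coefficient is
\[
a_N(U)=1+\dd Z_N[\F_N]+u_N\cdot\nabla Z_N+r_NZ_N' .
\]
Along a solution it equals the trace of $1+(\partial_t+\nabla\Phi_N\cdot\nabla+\delta^{-2}\partial_z\Phi_N\,\partial_z)\partial_z\Phi_N$, by the chain rule.
So for finite $N$ it is the coefficient $a$ of \cite{NI,Iguchi}.

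We define the Fourier multiplier $\p_N\ge0$ by
\begin{equation}\label{pN}
\p_N(\xi)^2=\min\Bigl\{\int_0^1\bigl(|\xi|^2|f|^2+\delta^{-2}|f'|^2\bigr)\dd\sigma\ ;\ f\in{\rm span}\{\sigma^{p_i}\}_{i\le N},\ f(1)=1\Bigr\},
\end{equation}
where $f$ ranges over $H^1(0,1)$ if $N=\infty$.
Then $\p_N^2$ is the symbol of $\Lambda_N$ for $\eta=b=0$, $\p_\infty^2=\delta^{-1}|\xi|\tanh(\delta|\xi|)$, and $\p_\infty\le\p_N\le|\xi|$.
Our energy norm is
\[
E_s^N(U)=\|U\|_{(s)}+\sum_{|\alpha|=s}\|\p_N(\partial^\alpha\phi-Z_N\partial^\alpha\eta)\| .
\]
If the depth is bounded below, $E_s^N(U)$ is bounded uniformly in $N$ and $\delta$ when $\|U\|_{(s+1)}$ is bounded (Lemma \ref{L:surf}).
It is also bounded when $\phi=0$ and $\|\eta\|_s$ is bounded.

The first theorem says that the time of existence does not shrink as the rank grows.

\begin{theorem}\label{T:exist}
Let $c_0,M_0>0$. There exist $T_1,M>0$, depending only on $n,s,c_0,M_0$, with the following property for all $N<\infty$ and $\delta\in(0,1]$.
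If
\[
E_s^N(U_0)+\|b\|_{W^{s+2,\infty}}\le M_0,\qquad 1+\eta_0-b\ge c_0,\qquad a_N(U_0)\ge c_0,
\]
then \eqref{sys} has a unique solution on $[0,T_1]$ with initial value $U_0=(\eta_0,\phi_0)$.
It satisfies $E_s^N(U(t))\le M$, $H\ge c_0/2$ and $a_N\ge c_0/2$.
\end{theorem}

The consistency is measured by $(\rr_1,\rr_2)=\F_N(U)-\F_\infty(U)$.

\begin{theorem}\label{T:cons}
Suppose that $\|U\|_{(s)}+\|b\|_{W^{s,\infty}}\le M$ and $H\ge c_0$.
If $m\ge0$, $1\le k\le2\nu$ and $m+k+3\le s$, then
\[
\|\rr_1\|_m+\|\rr_2-Z_N\rr_1\|_{m+1}\le C(n,s,c_0,M)\,\eps^k .
\]
\end{theorem}

We recall the existence theorem for the full problem, D.~Lannes \cite[Theorem 4.16]{Lannes}.
The energy used there is equivalent to $(E_s^\infty)^2$, since $\p_\infty$ is comparable to $|\xi|(1+\delta|\xi|)^{-1/2}$.
That theorem allows variable bottoms. We need only the flat case, and only in Section \ref{S:opt}.

\begin{theorem}\label{T:WW}
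Let $b=0$ and $c_0,M_0>0$. There exist $T_2,M>0$, independent of $\delta\in(0,1]$, with the following property.
If $E_s^\infty(U_0)\le M_0$, $1+\eta_0\ge c_0$ and $a_\infty(U_0)\ge c_0$, then \eqref{WW} has a unique solution on $[0,T_2]$ with initial value $U_0$.
It satisfies $E_s^\infty(U(t))\le M$, $H\ge c_0/2$ and $a_\infty\ge c_0/2$.
\end{theorem}

The next theorem is our main result. We put
\[
k_*=\min\{\nu,[\log(1/\eps)]\}.
\]

\begin{theorem}\label{T:main}
Let $c_0,M_0,T>0$. There exist $\eps_0,C>0$, depending only on $n,s,c_0,M_0,T$, such that the following holds whenever $\eps=\delta/N^2\le\eps_0$.
Let $U^\WW$ be a solution of \eqref{WW} which satisfies, on $[0,T]$,
\[
E_s^\infty(U^\WW(t))+E_s^N(U^\WW(0))+\|b\|_{W^{s+2,\infty}}\le M_0,\qquad H\ge c_0,\qquad a_\infty\ge c_0 .
\]
Then the solution $U^\IK$ of the model of rank $N$ with the same initial value exists on $[0,T]$, and $E_s^N(U^\IK(t))\le C$.
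The error
\[
\mathfrak e_m=\sup_{0\le t\le T}\bigl(\|\eta^\IK-\eta^\WW\|_m+\|\phi^\IK-\phi^\WW\|_m\bigr)
\]
satisfies the following estimates.
\begin{itemize}
\item[\rm(i)] $\mathfrak e_m\le C\eps^{\min\{2\nu,\,s-m-3\}}$ for $0\le m\le s-3$.
\item[\rm(ii)] If $\nu\ge s$, then $\mathfrak e_m\le C(k_*\eps^{1-4/k_*})^{s-m}$ for $0\le m\le s$.
In particular, whenever $\delta\ge e^{-N}$,
\[
\mathfrak e_m\le C\bigl(\eps\log(1/\eps)\bigr)^{s-m}.
\]
\item[\rm(iii)] Suppose that $U^\WW=(\eta,\phi)$ satisfies, on $[0,T]$ and with some $M_1,\mu\ge1$,
\begin{equation}\label{analytic}
\|\nabla^i\eta\|+\|\nabla^{i+1}\phi\|+\|\nabla^ib\|_{L^\infty}\le M_1\mu^ii!\qquad\text{for all }i\ge0 .
\end{equation}
Then $\mathfrak e_m\le C_1\min\{(C_1\delta)^{2\nu},e^{-N/C_1}\}$ for $0\le m\le s-8$, where $C_1$ depends also on $M_1$ and $\mu$.
\end{itemize}
\end{theorem}

The last theorem gives lower bounds.

\begin{theorem}\label{T:opt}
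Let $b=0$.
\begin{itemize}
\item[\rm(i)] There exist $T,c,\eps_1>0$ such that, whenever $\eps\le\eps_1$, one can find $\eta_0$ with $\|\eta_0\|_s\le1$ and the following properties.
The water wave with initial value $(\eta_0,0)$ satisfies the hypotheses of Theorem \ref{T:main}, with $c_0$ and $M_0$ independent of $N$ and $\delta$, and
\[
\sup_{0\le t\le T}\|\eta^\IK-\eta^\WW\|_m\ge c\,(k_*\eps)^{s-m}\qquad\text{for }0\le m\le s .
\]
\item[\rm(ii)] Fix $N$, and let $\phi_0\ne0$ have a smooth Fourier transform supported in $1\le|\xi|\le2$.
There is $c>0$ such that the solutions with initial value $(0,\phi_0)$ satisfy
$\|\eta^\IK(t)-\eta^\WW(t)\|\ge ct\delta^{2\nu}$ for $0\le t\le c$ and $0<\delta\le c$.
\end{itemize}
\end{theorem}

\begin{remark}
If $\delta\ge e^{-N}$, then $\log(1/\eps)\le2N\le2\nu$, so that $\frac12\log(1/\eps)\le k_*\le\log(1/\eps)$ for small $\eps$.
This gives the second statement of Theorem \ref{T:main} (ii), and shows that it matches Theorem \ref{T:opt} (i).
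In particular, for fixed $\delta$ the worst error over bounded sets of data has the exact order $(N^{-2}\log N)^{s-m}$.
\end{remark}

\begin{remark}
We do not determine the exact rate when $\delta<e^{-N}$ and the data are too rough for (i) to give the order $\eps^{2\nu}$.
In that range our upper and lower bounds differ by a power of $\eps$.
The threshold $n+30$ has not been optimized, and for small $N$ the results of \cite{Iguchi} need less regularity.
\end{remark}

\section{Estimates of the velocity potential and related operators}\label{S:ell}
We map $\Omega_0=\mathbf R^n\times(0,1)$ onto the fluid region by $z=\theta(x,\sigma)=-1+b+\sigma H$.
For functions on $\Omega_0$, $\|\cdot\|_l$ is the norm of $L^2_\sigma H^l_x$, $\langle\cdot,\cdot\rangle$ is the bilinear $L^2$ pairing, and $\Theta|_1$ is the trace at $\sigma=1$.
The physical derivatives become the commuting operators $D_z=H^{-1}\partial_\sigma$ and $D_x=\nabla-(\nabla\theta)D_z$.
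With $\nd=(\nabla,\delta^{-1}\partial_\sigma)$, the Dirichlet form becomes
\[
B(\Psi,\Theta)=\langle A\nd\Psi,\nd\Theta\rangle,\qquad
A=\begin{pmatrix}H\,{\rm Id}&-\delta\nabla\theta\\-\delta(\nabla\theta)^{\rm T}&H^{-1}(1+\delta^2|\nabla\theta|^2)\end{pmatrix}.
\]
Let $V_N$ be the space of functions $\sum_{i\le N}\sigma^{p_i}f_i(x)$, and $V_\infty$ the space of all functions that are $H^1$ in $\sigma$.
Let $V_N^0$ be the subspace on which $\Theta|_1=0$.
These spaces do not depend on $\eta$. They are preserved by Fourier multipliers and by multiplication by functions of $x$, and for finite $N$ also by $\sigma\partial_\sigma$.
On functions of the form \eqref{ansatz}, $B$ is the bilinear form of the matrix $(L_{ij})$.
Hence $\Phi_N=:S_N\phi$ and $\Lambda_N\phi$ are characterized, for $N\le\infty$, by
\begin{equation}\label{weak}
\Phi_N\in V_N,\qquad\Phi_N|_1=\phi,\qquad B(\Phi_N,\Theta)=(\Lambda_N\phi,\Theta|_1)\quad\text{for all }\Theta\in V_N .
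\end{equation}

For $\kappa\ge1$ we put $J_\kappa=(1-\kappa^{-2}\Delta)^{1/2}$ and $\|f\|_{l,\kappa}=\|J_\kappa^lf\|$, and denote the Hermitian inner product by $(\cdot,\cdot)_{l,\kappa}$.
We work under one of two hypotheses.
\begin{itemize}
\item[(S)] $L\ge t_0+1$, $\|\eta\|_{L+1}+\|b\|_{W^{L+1,\infty}}\le M$ and ${\rm Re}\,H\ge c>0$.
Here $\eta$ may be complex, with $\|{\rm Im}\,\eta\|_{L+1}$ small, and $|\nabla\theta|^2$ means $\nabla\theta\cdot\nabla\theta$.
The number $\kappa$ is a large fixed constant. All constants depend only on $n,L,M,c$, so the index $\kappa$ may be dropped.
\item[(A)] $\eta$ and $b$ are real, $H\ge c>0$, and $\|\nabla^if\|_{L^\infty}\le M\mu^ii!$ for $f=\eta,b,\nabla\eta,\nabla b$ and all $i\ge0$, where $\mu\ge1$.
Here $L\ge1$ is arbitrary and $\kappa\ge K\mu L$ with a large constant $K$. All constants, including $K$, depend only on $n,M,c$.
\end{itemize}

\begin{lemma}\label{L:mult}
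Assume {\rm(S)} or {\rm(A)}, and let $|l|\le L$ and $|\sigma|\le1$.
Multiplication by $H^{\pm1}$, $\nabla\theta$, $(1+\delta^2|\nabla\theta|^2)^{-1}$ or $A$ is bounded by $C$ in the norm $\|\cdot\|_{l,\kappa}$.
Moreover, ${\rm Re}\,(Av,v)_{l,\kappa}\ge C^{-1}\|v\|_{l,\kappa}^2$.
\end{lemma}

\begin{proof}
For $l=0$ the assertions hold pointwise.
For $l>0$ we have $\|v\|_{l,\kappa}=\|\mathcal D^{\otimes l}v\|$ with $\mathcal D=(1,\kappa^{-1}\nabla)$.
If $F$ is one of the listed coefficients, Leibniz' rule gives
\[
\|\mathcal D^{\otimes l}(Fv)-F\mathcal D^{\otimes l}v\|\le\sum_{i=1}^l\binom li\kappa^{-i}\|\nabla^iF\otimes\mathcal D^{\otimes(l-i)}v\| .
\]
Under (S) we have $F\in H^L+W^{L,\infty}$, so that $\|\nabla^iF\otimes g\|\lesssim\|g\|_{i-1}\le\kappa^{i-1}\|g\|_{i-1,\kappa}$.
The sum is then at most $C\kappa^{-1}\|v\|_{l,\kappa}$.
Under (A), $F$ is holomorphic and bounded for $|{\rm Im}\,x|\le c_1/\mu$ with a small $c_1$.
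Hence $\|\nabla^iF\|_{L^\infty}\le C(C\mu)^ii!$, and the sum is at most $C\sum_{i\ge1}(C/K)^i\|v\|_{l,\kappa}$.
In both cases the assertions follow from those for $l=0$ if $\kappa$, respectively $K$, is large.
Negative indices follow by duality: if $v=J_\kappa^{2l}g$, then $(Av,v)_{-l,\kappa}=(g,A^*g)_{l,\kappa}$.
\end{proof}

\begin{lemma}\label{L:LM}
Assume {\rm(S)} or {\rm(A)}, and let $N\le\infty$, $|l|\le L$ and $\Psi_*\in V_N$.
Let $\mathcal L$ be a linear functional with $|\mathcal L(\Theta)|\le K_1\|\nd\Theta\|_{-l,\kappa}$ on $V_N^0$.
There is a unique $\Psi\in\Psi_*+V_N^0$ with $\|\nd\Psi\|_{l,\kappa}<\infty$ such that $B(\Psi,\cdot)=\mathcal L$ on $V_N^0$, and
\[
\|\nd\Psi\|_{l,\kappa}\le C(K_1+\|\nd\Psi_*\|_{l,\kappa}).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{L:mult}, the Lax--Milgram theorem applies to the form $B(\Psi,J_\kappa^{2l}\overline\Theta)$ on $V_N^0$.
\end{proof}

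By uniqueness, a solution in a class with a lower index is as regular as its data allow.
Taking $\Psi_*=\phi$ gives $\|\nd S_N\phi\|_{l,\kappa}\lesssim\|\nabla\phi\|_{l,\kappa}$.
Taking for $\Psi_*$ the extension defined by the minimizer in \eqref{pN}, we obtain under (S)
\begin{equation}\label{ext}
\|\nd S_N\psi\|_l+\|\Lambda_N\psi\|_{l-1}\lesssim\|\p_N\psi\|_l\le\|\nabla\psi\|_l .
\end{equation}
Conversely, \eqref{pN} gives $\|\p_N\vartheta\|_l\le\|\nd\Theta\|_l$ for every $\Theta\in V_N$ with trace $\vartheta$.
We put $|\psi|_l=\|\psi\|_l+\|\p_N\psi\|_l$, the rank being understood. Then
\begin{equation}\label{trace}
|\vartheta|_0\lesssim\|\Theta\|+\|\nd\Theta\|,\qquad
\|S_N\psi\|+\|\nd S_N\psi\|\lesssim|\psi|_0\lesssim\|\psi\|_1 .
\end{equation}
The choice $\Theta=FS_N\psi$ shows that $|F\psi|_0\lesssim\|F\|_{W^{1,\infty}}|\psi|_0$.

A polynomial $f$ of degree at most $p$ satisfies the classical inverse inequalities
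\[
\|f'\|_{L^2(0,1)}\le Cp^2\|f\|_{L^2(0,1)},\qquad|f(1)|\le(p+1)\|f\|_{L^2(0,1)} .
\]
Applying them to $\partial_\sigma\Theta$ and to $\nabla\Theta$, we get for finite $N$
\begin{equation}\label{inv}
\|\partial_\sigma\Theta|_1\|_{l+1}\le CN^3\|\nd\Theta\|_l\qquad\text{for }\Theta\in V_N .
\end{equation}

In the next two lemmas we may suppose that $\eta$, $b$ and $\phi$ are smooth, because mollification preserves the hypotheses and the estimates pass to the limit.
In the case (H2) let $I=(0,1)$, $w=\sigma(1-\sigma)$ and $q=N$.
In the case (H1) let $I=(-1,1)$, $w=1-\sigma^2$ and $q=2N+1$.
In the latter case we extend $S_\infty\phi$ evenly in $\sigma$, which preserves the equation, and we take the norms over $I$.

\begin{lemma}\label{L:vert}
Assume {\rm(S)} or {\rm(A)}, and let $\Phi=S_\infty\phi$, $k\ge1$, $i\ge0$ and $|l|,|l+k|\le L$. Then
\begin{align}
\|D_xD_z^k\Phi\|_{l,\kappa}+\delta^{-1}\|D_z^{k+1}\Phi\|_{l,\kappa}&\le(C\kappa\delta)^k\|\nabla\phi\|_{l+k,\kappa},\label{v1}\\
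\delta^{-1}\|D_z^k\Phi\|_{l,\kappa}&\le(C\kappa\delta)^k\|\nabla\phi\|_{l+k,\kappa}\quad\text{if $k$ is odd},\label{v2}\\
\|w^iD_z^{k+i}\Phi\|_{l,\kappa}&\le C^ii!\,\|D_z^k\Phi\|_{l,\kappa}.\label{v3}
\end{align}
\end{lemma}

\begin{proof}
Every $f=D_z^j\Phi$ solves $D_x\cdot D_xf+\delta^{-2}D_z^2f=0$, that is, $\nd\cdot A\nd f=0$.
With $V=D_xf$ and $W=D_zf$ this gives
\[
D_zW=-\delta^2\,\frac{\nabla\cdot V-\nabla\theta\cdot\nabla W}{1+\delta^2|\nabla\theta|^2},\qquad D_zV=\nabla W-(\nabla\theta)D_zW .
\]
Put $n_l^\tau(f)=\|V\|_{l,\kappa}+\delta^{-\tau}\|W\|_{l,\kappa}$. Lemma \ref{L:mult} yields
\[
n_l^\tau(D_zf)\le C\kappa\delta^{2-\tau}n_{l+1}^{2-\tau}(f)\qquad(\tau=0,1,2).
\]
Iteration with $\tau=1$ proves \eqref{v1}.
Alternating $\tau=2$ and $\tau=0$ gives $n_l^2(D_z^{k-1}\Phi)\le(C\kappa\delta)^{k-1}n_{l+k-1}^2(\Phi)$ for odd $k$.
Integration of the equation from the bottom gives
\[
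\delta^{-2}D_z\Phi=\nabla\theta\cdot D_x\Phi-\nabla\cdot\int_0^\sigma HD_x\Phi\,\dd\sigma' .
\]
Hence $n_{l+k-1}^2(\Phi)\le C\kappa\|\nabla\phi\|_{l+k,\kappa}$, and \eqref{v2} follows.

Finally, we test $\nd\cdot A\nd f=0$ with $w^{2i}J_\kappa^{2l}\bar f$, where $i\ge1$.
There are no boundary terms, and coercivity gives $\|w^i\nd f\|_{l,\kappa}\le Ci\delta^{-1}\|w^{i-1}f\|_{l,\kappa}$.
Thus $\|w^iD_zf\|_{l,\kappa}\le Ci\|w^{i-1}f\|_{l,\kappa}$, and \eqref{v3} follows by induction.
\end{proof}

\begin{lemma}\label{L:app}
Assume {\rm(S)} or {\rm(A)}, and let $N<\infty$. If $1\le k\le\nu$ and $|l|,|l+k|\le L$, then
\begin{align}
\|\partial_\sigma^j\nd(S_N-S_\infty)\phi\|_{l,\kappa}&\le N^{2j+1}(Ck\kappa\eps)^k\|\nabla\phi\|_{l+k,\kappa}\quad\text{for }j\le\min\{2,k-1\},\label{a1}\\
\delta^{-1}\|Z_N-Z_\infty\|_{l,\kappa}&\le N^2(Ck\kappa\eps)^k\|\nabla\phi\|_{l+k,\kappa}\quad\text{if }k\ge2 .\label{a2}
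\end{align}
If $1\le k\le2\nu$, $l\ge0$ and $l+k+1\le L$, then
\begin{equation}\label{a3}
\|(\Lambda_N-\Lambda_\infty)\phi\|_{l,\kappa}\le N^2\kappa(Ck\kappa\eps)^k\|\nabla\phi\|_{l+k+1,\kappa}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Pi$ be the $L^2(I)$ projection onto polynomials of degree less than $q$.
Let $g_i$ be the coefficients of a function $g$ in the orthonormal Legendre basis of $(-1,1)$. Then
\[
\int_{-1}^1(1-\sigma^2)^j|g^{(j)}|^2\dd\sigma=\sum_{i\ge j}\frac{(i+j)!}{(i-j)!}|g_i|^2 .
\]
Since $(q+j)!/(q-j)!\ge(q^2/e)^j$, we obtain on either interval
\begin{equation}\label{jackson}
\|(1-\Pi)g\|_{L^2(I)}\le(C/q)^j\|w^{j/2}g^{(j)}\|_{L^2(I)}\qquad(0\le j\le q).
\end{equation}
Let $\Phi=S_\infty\phi$ and $g=\delta^{-1}\partial_\sigma\Phi$, so that $\partial_\sigma^jg=\delta^{-1}H^{j+1}D_z^{j+1}\Phi$. We claim that
\begin{equation}\label{claim}
\|(1-\Pi)g\|_{l,\kappa}\le(Ck\kappa\eps)^k\|\nabla\phi\|_{l+k,\kappa}.
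\end{equation}
If $k\le q$, we take $j=\min\{2k,q\}$ and $i=j-k\le j/2$.
By \eqref{jackson}, \eqref{v3} and \eqref{v1}, the left-hand side is at most $q^{-j}i!\,(C\kappa\delta)^k\|\nabla\phi\|_{l+k,\kappa}$.
Here $q^{-j}i!\le(2k/q^2)^k$: this is clear if $j=2k$, and if $j=q<2k$ we have $q^{-j}i!\le q^{-k}$.
As $q\ge N$, we get \eqref{claim}.
The only remaining case is (H2) with $N$ even and $k=q+1$.
There we use \eqref{jackson} with $j=q$, then \eqref{v2}, and $q^{-q}\le(2k/q^2)^k$.

Now put $\Phi^*=\phi-\delta\int_\sigma^1\Pi g\,\dd\sigma'$.
This function has the trace $\phi$ and belongs to $V_N$, since $\Pi g$ is odd in the case (H1).
We have $\delta^{-1}\partial_\sigma(\Phi-\Phi^*)=(1-\Pi)g$.
The dual form of \eqref{jackson} with $j=1$ is $\|\int_\sigma^1(1-\Pi)g\|\le Cq^{-1}\|(1-\Pi)g\|$.
We combine it with \eqref{claim} for $(k-1,l+1)$, or with the trivial bound if $k=1$. Since $\delta/q\le N\eps$, this gives
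\[
\|\nabla(\Phi-\Phi^*)\|_{l,\kappa}\le C\kappa N\eps\|(1-\Pi)g\|_{l+1,\kappa}\le N(Ck\kappa\eps)^k\|\nabla\phi\|_{l+k,\kappa}.
\]
As $B(S_N\phi-\Phi^*,\cdot)=B(\Phi-\Phi^*,\cdot)$ on $V_N^0$, Lemma \ref{L:LM} proves \eqref{a1} for $j=0$.

For $j=1,2$ we write $S_\infty-S_N=\sum_{i\ge0}(S_{2^{i+1}N}-S_{2^iN})$ and apply the inverse inequality to each term.
The $i$-th term is bounded by a constant times $2^{i(2j+1-2k)}$ times the right-hand side of \eqref{a1}, and the series converges because $k>j$.
Estimate \eqref{a2} follows from \eqref{a1} with $j=0,1$ and from $|f(1)|^2\lesssim\|f\|_{L^2(0,1)}\|f\|_{H^1(0,1)}$.

Finally, \eqref{weak} and the symmetry of $B$ give
\begin{equation}\label{square}
((\Lambda_N-\Lambda_\infty)\phi,\psi)=B\bigl((S_N-S_\infty)\phi,(S_N-S_\infty)\psi\bigr).
\end{equation}
Write $k=k_1+k_2$ with $0\le k_1,k_2\le\nu$, and put $l'=l+k_2+1$.
We apply \eqref{a1} to $\phi$ with the indices $(k_1,l')$ and to $\psi$ with $(k_2,-l')$, using Lemma \ref{L:LM} instead when $k_i=0$.
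Since $\|\nabla\psi\|_{-l-1,\kappa}\le\kappa\|\psi\|_{-l,\kappa}$, we obtain \eqref{a3} by duality.
\end{proof}

We turn to the quantities on the surface.
The quadratic function $Z\mapsto\frac12|\nabla\phi-Z\nabla\eta|^2+\frac12\delta^{-2}Z^2-Z\Lambda_\infty\phi$ is stationary at $Z_\infty$, because $r_\infty=0$. Therefore
\begin{equation}\label{res}
\begin{aligned}
r_N&=(\delta^{-2}+|\nabla\eta|^2)(Z_N-Z_\infty)-\rr_1,\\
\rr_2-Z_N\rr_1&=-\tfrac12(\delta^{-2}+|\nabla\eta|^2)(Z_N-Z_\infty)^2 .
\end{aligned}
\end{equation}
We also need the coefficient $a_{N,\infty}$, which is defined like $a_N$ but with $\dd Z_N[\F_\infty]$ in place of $\dd Z_N[\F_N]$.

\begin{lemma}\label{L:surf}
Let $l\ge l_0$, $\|U\|_{(l)}+\|b\|_{W^{l,\infty}}\le M$, $H\ge c$ and $N\le\infty$. Then
\begin{gather}
\|\nd\Phi_N\|_{l-1}+\|\partial_\sigma\nd\Phi_N\|_{l-3}+\|(\delta^{-1}Z_N,u_N,\F_N)\|_{l-3}+\|Z_N'\|_{l-4}\le C,\label{s1}\\
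\|(r_N,\ Z_N-Z_\infty,\ \F_N-\F_\infty)\|_{l-5}\le C\eps^2\le CN^{-4}.\label{s2}
\end{gather}
If $l\ge l_0+6$, then both $a=a_N$ and $a=a_{N,\infty}$ satisfy
\begin{equation}\label{s3}
\|a-1\|_{l-6}\le C,\qquad\|a-a_\infty\|_{L^\infty}\le C\eps^2 .
\end{equation}
The first and second Fr\'echet derivatives of these quantities, with respect to $\|\cdot\|_{(l)}$, obey the same bounds.
Along solutions of \eqref{sys} of any rank, $\|\partial_ta\|_{L^\infty}\le C$ if $l\ge l_0+6$.
\end{lemma}

\begin{proof}
We use (S) with $L=l-1$.
By \eqref{v1}, and by \eqref{a1} with $k=j+1\le3\le\nu$, we have $\|\partial_\sigma^j\nd\Phi_N\|_{l-2-j}\le C$ for $j=1,2$.
With \eqref{ext} and the trace inequality in $\sigma$, this gives \eqref{s1}.
Estimate \eqref{s2} follows from \eqref{res} and from \eqref{a2} and \eqref{a3} with $k=3$, because $\delta^{-1}N^2\eps^3=\eps^2$.

These bounds hold on a complex neighborhood of $U$ of fixed radius.
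On it the solution given by Lemma \ref{L:LM} depends holomorphically on $U$, so Cauchy's inequalities bound the derivatives.
Using the bounds for $\dd Z_N$ and $\dd(Z_N-Z_\infty)$ at the levels $l-3$ and $l-5$, we obtain \eqref{s3}, again on a complex neighborhood.
Lastly, $\partial_ta=\dd a[\partial_tU]$ and $\|\partial_tU\|_{l-3}\le C$.
The bound on $\partial_ta$ follows from the first estimate in \eqref{s3} at the level $l-3$, whose proof needs only $l-3\ge l_0+3$.
\end{proof}

\section{Uniform estimate of the solution I}\label{S:lin}
This section deals with the linearized equations.
The rank $N\le\infty$ is fixed and dropped from $\Phi$, $Z$, $Z'$, $u$ and $r$.
We put
\[
Y=\sigma D_z\Phi,\qquad\rho=r/H,\qquad\mathcal A[\zeta]=(\dd A[\zeta])\nd\Phi .
\]
Thus $Y|_1=Z$, and $\mathcal A$ is a differential operator of first order in $x$.

\begin{lemma}\label{L:shape}
Let $U$ be as in Lemma \ref{L:surf} and $\zeta\in L^2$. For every smooth $\Theta\in V_N$ with trace $\vartheta$,
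\begin{equation}\label{shape}
\langle\mathcal A[\zeta],\nd\Theta\rangle+B(\zeta Y,\Theta)=(\zeta u,\nabla\vartheta)+(\zeta\rho,\partial_\sigma\Theta|_1).
\end{equation}
\end{lemma}

\begin{proof}
By density we may take $\zeta$ smooth.
Keep $\Phi$ and $\Theta$ fixed as functions of $(x,z)$, and move the surface to $\eta+\tau\zeta$.
To first order, their expressions on $\Omega_0$ change by $\tau\zeta Y$ and $\tau\zeta\sigma D_z\Theta$.
Differentiating the Dirichlet form at $\tau=0$, we get
\[
\langle\mathcal A[\zeta],\nd\Theta\rangle+B(\zeta Y,\Theta)+B(\Phi,\zeta\sigma D_z\Theta)
=\int\zeta\,\bigl(u\cdot D_x\Theta|_1+\delta^{-2}ZD_z\Theta|_1\bigr)\dd x .
\]
Since $\zeta\sigma D_z\Theta\in V_N$, the third term equals $(\Lambda_N\phi,\zeta D_z\Theta|_1)$.
It remains to insert $D_x\Theta|_1=\nabla\vartheta-(\nabla\eta)D_z\Theta|_1$.
\end{proof}

Fix an even function $\chi\in C_0^\infty(\mathbf R^n)$ with $0\le\chi\le1$, equal to $1$ for $|\xi|\le1/2$ and to $0$ for $|\xi|\ge1$.
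Let $\chi_\kappa$ be the multiplier with symbol $\chi(\xi/\kappa)$, and let $\chi_\infty=1$.
We put $\|(\zeta,\psi)\|_{X^m}=\|\zeta\|_m+|\psi|_m$.

\begin{lemma}\label{L:energy}
Let $N\le\infty$, $m\ge0$ and $m'=\max\{m,t_0+1\}$.
Suppose that $\eta$, $u$ and $a$ are real functions on $[0,T]\times\mathbf R^n$ with $H\ge c$, $a\ge c$ and
\[
\|\eta\|_{m'+2}+\|b\|_{W^{m'+2,\infty}}+\|(u,a-1)\|_{m'+1}+\|\partial_t\eta\|_{W^{1,\infty}}+\|\partial_ta\|_{L^\infty}\le M .
\]
Let $e=(\zeta,\psi)\in L^\infty(0,T;X^m)$ solve
\begin{equation}\label{linear}
\partial_t\zeta+\nabla\cdot(u\zeta)-\Lambda_N\psi=f,\qquad\partial_t\psi+u\cdot\nabla\psi+a\zeta=g .
\end{equation}
Then, for $1\le\kappa\le\infty$ and with $C=C(n,m,c,M)$,
\[
\|\chi_\kappa e(t)\|_{X^m}\le C\|\chi_\kappa e(0)\|_{X^m}+C\int_0^t\bigl(\|e\|_{X^m}+\|\chi_\kappa(f,g)\|_{X^m}\bigr)\dd t' .
\]
\end{lemma}

\begin{proof}
It is enough to treat finite $\kappa$.
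Let $P=\chi_\kappa\partial^\beta$ with $|\beta|\le m$, and let $\Psi=S_N\psi$.
Leibniz' rule and Friedrichs' lemma give $\|[P,F]v\|_1\lesssim\|v\|_m$ for $F=u,a,A$, uniformly in $\kappa$.
This bounds $\|\nabla\cdot[P,u]\zeta\|$ and $|[P,a]\zeta|_0$ by $C\|\zeta\|_m$.
By \eqref{weak} and \eqref{ext},
\[
|([P,\Lambda_N]\psi,\vartheta)|=|\langle[P,A]\nd\Psi,\nd S_N\vartheta\rangle|
\lesssim\|\nd\Psi\|_m\|\nd S_N\vartheta\|_{-1}\lesssim|\psi|_m\|\vartheta\| .
\]
The function $[P,u]\cdot\nabla\psi$ is the trace of $\Theta=[P,u]\cdot\nabla\Psi\in V_N$, and $\|\Theta\|_1\lesssim\|\nabla\Psi\|_m$.
With $v=\delta^{-1}\partial_\sigma\Psi$ we have $\delta^{-1}\partial_\sigma\Theta=\nabla\cdot[P,u]v-[P,\nabla\cdot u]v$, whose norm is at most $C\|v\|_m$.
So $|[P,u]\cdot\nabla\psi|_0\lesssim|\psi|_m$ by \eqref{trace}.
Consequently $(\zeta',\psi')=Pe$ solves \eqref{linear} with a right-hand side $(f',g')$ such that $\|(f',g')-P(f,g)\|_{X^0}\lesssim\|e\|_{X^m}$.

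Put $\Psi'=S_N\psi'$ and $Q=(a\zeta',\zeta')+B(\Psi',\Psi')+\|\psi'\|^2$. This quantity is equivalent to $\|Pe\|_{X^0}^2$.
Both $\partial_t\Psi'$ and $u\cdot\nabla\Psi'$ belong to $V_N$.
When we differentiate $Q$, the terms $\pm(a\zeta',\Lambda_N\psi')$ cancel, and we find
\begin{align*}
\frac12\frac{\dd Q}{\dd t}={}&\frac12((\partial_ta+u\cdot\nabla a-a\nabla\cdot u)\zeta',\zeta')+\frac12\langle(\partial_tA)\nd\Psi',\nd\Psi'\rangle-B(\Psi',u\cdot\nabla\Psi')\\
&-(u\cdot\nabla\psi'+a\zeta',\psi')+(a\zeta',f')+(\Lambda_N\psi'+\psi',g').
\end{align*}
The field $u$ does not depend on $\sigma$, and $A$ is symmetric.
An integration by parts in $x$ therefore gives $|B(\Psi',u\cdot\nabla\Psi')|\lesssim\|\nd\Psi'\|^2$.
Hence $\frac{\dd}{\dd t}Q^{1/2}\lesssim\|e\|_{X^m}+\|P(f,g)\|_{X^0}$. We integrate in time and sum over $\beta$.
\end{proof}

\section{Uniform estimate of the solution II}\label{S:top}
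We now prove Theorem \ref{T:exist}. In this section $N$ is finite, and we assume
\begin{equation}\label{low}
\|U\|_{(s-1)}+\|b\|_{W^{s+2,\infty}}\le M,\qquad H\ge c,\qquad E:=1+E_s^N(U)<\infty .
\end{equation}
Constants depend on $M$ and $c$, but not on $E$.
Lemma \ref{L:surf} applies with $l=s-1$. In particular,
\[
\|(Y,\nd Y)\|_{s-4}+\|(\delta^{-1}Z,u)\|_{s-4}\lesssim1,\qquad\|r\|_{s-6}\lesssim N^{-4}.
\]
Let $|\alpha|=s$ and $\alpha^i=\alpha-e_i$, where $e_i$ is the $i$-th unit multi-index. We introduce the good unknowns
\[
\Phi_\beta=\partial^\beta\Phi-Y\partial^\beta\eta,\qquad
\widetilde\Phi_\alpha=\Phi_\alpha-\sum_i\alpha_i(\partial_iY)\partial^{\alpha^i}\eta,
\]
and denote their traces by $\psi_\beta$ and $\widetilde\psi_\alpha$.
Since $|\widetilde\psi_\alpha-\psi_\alpha|_0\lesssim\|\eta\|_s$, the number $E$ is equivalent to $1+\sum_\alpha\|(\partial^\alpha\eta,\widetilde\psi_\alpha)\|_{X^0}$.

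We use the chain rule in the following form.
In the expansion of $\partial^\alpha G(y)$, the terms that contain $\partial^{\alpha-\gamma}y_j$, for a given $\gamma$ with $|\gamma|<s/2$, add up to $\binom\alpha\gamma\partial^\gamma(G_{y_j}(y))\partial^{\alpha-\gamma}y_j$.
In each term at most one factor carries more than $s/2$ derivatives.
The other factors are controlled by \eqref{low}, because $H^{s-4}\subset W^{[s/2]+2,\infty}$.
This is why the estimates below are linear in $E$.

\begin{lemma}\label{L:top1}
Under \eqref{low} we have $\|\nd\Phi\|_{s-1}+\|\nd\Phi_\alpha\|\lesssim E$ and
\begin{equation}\label{top1}
\partial^\alpha\Lambda_N\phi=\Lambda_N\widetilde\psi_\alpha-\nabla\cdot(u\partial^\alpha\eta)+f_\alpha,\qquad\|f_\alpha\|\lesssim E .
\end{equation}
\end{lemma}

\begin{proof}
For $|\beta|=s-1$ and $\Theta\in V_N^0$ we have $B(\partial^\beta\Phi,\Theta)=-\langle[\partial^\beta,A]\nd\Phi,\nd\Theta\rangle$, and $\|[\partial^\beta,A]\nd\Phi\|\lesssim E$.
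Lemma \ref{L:LM} gives $\|\nd\Phi\|_{s-1}\lesssim E$, and hence $\|\nd\Phi_\beta\|\lesssim E$.

Put $\mathcal A_i=[\partial_i,\mathcal A]$. By the chain rule,
\[
\partial^\alpha(A\nd\Phi)=A\nd\partial^\alpha\Phi+\mathcal A[\partial^\alpha\eta]
+\sum_i\alpha_i\bigl((\partial_iA)\nd\partial^{\alpha^i}\Phi+\mathcal A_i[\partial^{\alpha^i}\eta]\bigr)+F_\alpha .
\]
In $F_\alpha$ the functions $\eta$, $\nabla\eta$ and $\nd\Phi$ are differentiated at most $s-2$ times, so that $\|F_\alpha\|_1\lesssim E$.
Subtracting \eqref{shape} for $(\partial_i\zeta,\Theta)$ from \eqref{shape} for $(\zeta,-\partial_i\Theta)$, we get
\[
\langle\mathcal A_i[\zeta]+(\partial_iA)\nd(\zeta Y),\nd\Theta\rangle+B(\zeta\partial_iY,\Theta)
=(\zeta\partial_iu,\nabla\vartheta)+(\zeta\partial_i\rho,\partial_\sigma\Theta|_1).
\]
We use this identity with $\zeta=\partial^{\alpha^i}\eta$, and \eqref{shape} with $\zeta=\partial^\alpha\eta$.
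Then the derivative of \eqref{weak} becomes
\begin{equation}\label{weakalpha}
(\partial^\alpha\Lambda_N\phi,\vartheta)=B(\widetilde\Phi_\alpha,\Theta)+(u\partial^\alpha\eta,\nabla\vartheta)+\langle G_\alpha,\nd\Theta\rangle+\mathcal L_\alpha(\Theta),
\end{equation}
where $G_\alpha=F_\alpha+\sum_i\alpha_i(\partial_iA)\nd\Phi_{\alpha^i}$ and
\[
\mathcal L_\alpha(\Theta)=\sum_i\alpha_i((\partial_iu)\partial^{\alpha^i}\eta,\nabla\vartheta)
+\Bigl(\rho\,\partial^\alpha\eta+\sum_i\alpha_i(\partial_i\rho)\partial^{\alpha^i}\eta,\ \partial_\sigma\Theta|_1\Bigr).
\]
By \eqref{inv} and $\|\rho\|_{W^{1,\infty}}\lesssim N^{-4}$, we have $|\mathcal L_\alpha(\Theta)|\lesssim E(\|\vartheta\|+\|\nd\Theta\|_{-1})$. Also $\|G_\alpha\|\lesssim E$.

We first restrict \eqref{weakalpha} to $V_N^0$.
Lemma \ref{L:LM} with $\Psi_*=S_N\widetilde\psi_\alpha$ gives $\|\nd\widetilde\Phi_\alpha\|\lesssim E$, and hence $\|\nd\Phi_\alpha\|\lesssim E$, for all $|\alpha|=s$.
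As $\partial_j\Phi_\beta=\Phi_{\beta+e_j}-(\partial_jY)\partial^\beta\eta$, it follows that $\|\nd\Phi_\beta\|_1\lesssim E$ for $|\beta|=s-1$.
Thus $\|G_\alpha\|_1\lesssim E$.

We then take $\Theta=S_N\vartheta$ in \eqref{weakalpha}.
The first term on the right is $(\Lambda_N\widetilde\psi_\alpha,\vartheta)$.
The last two are bounded by $CE\|\vartheta\|$, since $\|\nd S_N\vartheta\|_{-1}\lesssim\|\vartheta\|$. This proves \eqref{top1}.
\end{proof}

\begin{lemma}\label{L:top2}
If $U$ solves \eqref{sys} and satisfies \eqref{low}, then
\[
(\partial_t+u\cdot\nabla)\widetilde\psi_\alpha+a_N\partial^\alpha\eta=g_\alpha,\qquad|g_\alpha|_0\lesssim E .
\]
\end{lemma}

\begin{proof}
By \eqref{top1} and \eqref{ext} we have $\|\partial_t\eta\|_{s-1}\lesssim E$.
The second equation of \eqref{sys} is $\partial_t\phi+\eta+G=0$, where
\[
G=\tfrac12|\nabla\phi-Z\nabla\eta|^2+\tfrac12\delta^{-2}Z^2-Z\partial_t\eta .
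\]
This is a polynomial with bounded coefficients in $(\nabla\phi,\nabla\eta,\partial_t\eta,\delta^{-1}Z)$.
Its derivatives with respect to $\nabla\phi$, $\nabla\eta$, $\partial_t\eta$ and $Z$ are $u$, $-Zu$, $-Z$ and $r$.
We apply $\partial^\alpha$ and single out the terms with $|\gamma|\le1$ for the first three arguments and with $|\gamma|\le4$ for $Z$.
The other terms contain at most $s-2$ derivatives of the first three arguments and at most $s-5$ derivatives of $\delta^{-1}Z$.
They are therefore $O(E)$ in $H^1$.
With $D_t=\partial_t+u\cdot\nabla$ we obtain
\begin{multline*}
D_t\partial^\alpha\phi-ZD_t\partial^\alpha\eta+\partial^\alpha\eta
+\sum_i\alpha_i\Bigl(\sum_j(\partial_iu_j)\psi_{\alpha^i+e_j}-(\partial_iZ)D_t\partial^{\alpha^i}\eta\Bigr)\\
+\sum_{|\gamma|\le4}\binom\alpha\gamma(\partial^\gamma r)\partial^{\alpha-\gamma}Z=O_{H^1}(E).
\end{multline*}
We have $|(\partial_iu_j)\psi_{\alpha^i+e_j}|_0\lesssim E$ and $\|(D_t\partial_iZ)\partial^{\alpha^i}\eta\|_1\lesssim E$. Hence
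\begin{equation}\label{bern}
\Bigl|D_t\widetilde\psi_\alpha+(1+D_tZ)\partial^\alpha\eta+\sum_{|\gamma|\le4}\binom\alpha\gamma(\partial^\gamma r)\partial^{\alpha-\gamma}Z\Bigr|_0\lesssim E .
\end{equation}
Now $HZ=\partial_\sigma\Phi|_1$, so \eqref{inv} and Lemma \ref{L:top1} give $\|Z\|_s\lesssim N^3E$ and $\|\partial_\sigma\Phi_\alpha|_1\|_1\lesssim N^3E$.
Applying $\partial^\alpha$ to $HZ=\partial_\sigma\Phi|_1$ and using $\partial_\sigma Y|_1=Z+HZ'$, we find
\[
\|\partial^\alpha Z-Z'\partial^\alpha\eta\|_1\lesssim N^3E .
\]
Since $\|r\|_{W^{5,\infty}}\lesssim N^{-4}$, the sum in \eqref{bern} equals $rZ'\partial^\alpha\eta+O_{H^1}(E)$.
This proves the lemma, because $a_N=1+D_tZ+rZ'$.
\end{proof}

For fixed $N$ and $\delta$ we use the local existence theorem of \cite{NI} and \cite[Theorem 1]{Iguchi}, in the following form.
Suppose that the data satisfy the compatibility conditions, that $H\ge c$ and $a_N\ge c$, and that
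\begin{equation}\label{oldnorm}
\|\eta\|_s+\|\nabla\phi_0\|_s+\|(\phi_1,\ldots,\phi_N)\|_{s+1}+\|b\|_{W^{s+1,\infty}}\le M' .
\end{equation}
Then \eqref{IK} has a unique solution, bounded in this norm, on an interval whose length depends only on $n,s,N,\delta,c,M'$.
Here $\phi_0,\ldots,\phi_N$ are the coefficients in \eqref{ansatz}, so that $\Phi=\sum_i\sigma^{p_i}H^{p_i}\phi_i$.

For fixed $N$ and $\delta$, a bound \eqref{oldnorm} is equivalent to a bound on $E$.
Indeed, $\Phi_\alpha-\sum_i\sigma^{p_i}H^{p_i}\partial^\alpha\phi_i$ is bounded in $H^1$ as soon as $\eta,\phi_1,\ldots,\phi_N$ are bounded in $H^s$.
So \eqref{oldnorm} bounds $\|\psi_\alpha\|_1$, and hence $E$.
Conversely, the bounds on $\|\nd\Phi\|_{s-1}$ and $\|\nd\Phi_\alpha\|$ in Lemma \ref{L:top1} give first the $H^s$ bounds on $\phi_1,\ldots,\phi_N$, and then \eqref{oldnorm}.

\begin{lemma}\label{L:apriori}
Let $U$ be a solution in this class on $[0,T')$, where $T'<\infty$, with $\|U\|_{(s-1)}+\|b\|_{W^{s+2,\infty}}\le M$, $H\ge c$ and $a_N\ge c$.
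Then $E(t)\le Ce^{Ct}E(0)$ with $C=C(n,s,c,M)$, and $U$ extends beyond $T'$.
\end{lemma}

\begin{proof}
By Lemmas \ref{L:top1} and \ref{L:top2}, the pair $(\partial^\alpha\eta,\widetilde\psi_\alpha)$ solves \eqref{linear} with $\|(f_\alpha,g_\alpha)\|_{X^0}\lesssim E$.
Lemma \ref{L:surf} verifies the hypotheses of Lemma \ref{L:energy} with $m=0$.
Hence $E(t)\lesssim E(0)+\int_0^tE\,\dd t'$, and Gronwall's inequality applies.
The norm \eqref{oldnorm} is then bounded on $[0,T')$, so the local theorem extends the solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:exist}]
Consider the maximal subinterval of $[0,1]$, starting at $0$, on which the solution exists and satisfies $\|U\|_{(s-1)}\le M_0+1$, $H\ge c_0/2$ and $a_N\ge c_0/2$.
On it $E\le C$ by Lemma \ref{L:apriori}.
Lemma \ref{L:surf} gives $\|U(t)-U_0\|_{s-4}+\|a_N(t)-a_N(0)\|_{L^\infty}\le Ct$.
By interpolation, $\|U(t)-U_0\|_{s-1}\le Ct^{1/4}$.
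So the three conditions hold strictly up to a time $T_1$ that depends only on $n,s,c_0,M_0$.
\end{proof}

\section{Consistency of the Isobe--Kakinuma model}\label{S:cons}
\begin{proof}[Proof of Theorem \ref{T:cons}]
We use (S) with $L=s-1$.
If $k<2\nu$, then \eqref{a3} with $k+1$ in place of $k$ gives $\|\rr_1\|_m\lesssim N^2\eps^{k+1}\le\eps^k$.
If $k=2\nu$, then $N\le s$ and we use \eqref{a3} as it stands.

Next let $j=\min\{\nu,[(k+3)/2]\}$ and $l=\max\{m+1,t_0\}$. Then $j\ge2$ and $l+j\le s-1$.
By \eqref{res} and \eqref{a2}, $\|\rr_2-Z_N\rr_1\|_l\lesssim N^4\eps^{2j}$.
If $j=[(k+3)/2]$, this is at most $\eps^{2j-2}\le\eps^k$.
Otherwise $j=\nu$ and $N\le s$, and we use $2\nu\ge k$.
\end{proof}

Two refinements are needed. Both rest on the explicit dependence on $k$ in Lemma \ref{L:app}.

\begin{lemma}\label{L:ana}
Suppose that $U$ and $b$ satisfy \eqref{analytic} and $H\ge c_0$. Then, for $2\le k\le\nu$,
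\[
\|\rr_1\|_s+\|\rr_2-Z_N\rr_1\|_s\le N^4(Ck^2\eps)^{2k},\qquad C=C(n,s,c_0,M_1,\mu).
\]
\end{lemma}

\begin{proof}
By Sobolev's inequality, (A) holds with a larger value of $\mu$.
We take $L=s+2k+1$ and $\kappa=K\mu L$ with $K\ge2$, so that $\kappa\le Ck$. Then
\[
\|\nabla\phi\|_{L,\kappa}\le\sum_i\binom Li\kappa^{-i}M_1\mu^ii!\le2M_1 .
\]
Moreover, $\|f\|_s\le\kappa^s\|f\|_{s,\kappa}$ and $\kappa^{s+1}\le C^k$.
We conclude by \eqref{a3} with $2k$ in place of $k$, together with \eqref{a2} and \eqref{res}.
\end{proof}

\begin{lemma}\label{L:lowfreq}
Under the hypotheses of Theorem \ref{T:cons}, suppose that $\nu\ge s$.
There is $c_1\in(0,1]$ such that, for small $\eps$ and $\kappa=c_1k_*^{-1}\eps^{-1+4/k_*}$, we have $\|\chi_\kappa\rr_1\|\le C\eps^s$.
\end{lemma}

\begin{proof}
For small $\eps$ we have $s\le k_*\le\log(1/\eps)$.
Let $g$ have its spectrum in $|\xi|\le\kappa$ and $\|g\|=1$.
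By \eqref{square}, and by \eqref{a1} with $k=s-1$ and $l=0$,
\[
|(\rr_1,g)|\lesssim N\eps^{s-1}\|\nd(S_N-S_\infty)g\| .
\]
As $N\eps\le1$, it suffices to bound the last norm by $C\eps^2$.

Let $\mu=\eps^{-1/2}$. We mark by a superscript $\mu$ the objects built from $\chi_\mu\eta$ and $\chi_\mu b$.
Since $\eta$ and $b$ are bounded in $W^{7,\infty}$, we have $\|A-A^\mu\|_{L^\infty}\lesssim\mu^{-6}$.
Lemma \ref{L:LM} with $l=0$ gives
\[
\|\nd(S_N-S_N^\mu)g\|+\|\nd(S_\infty-S_\infty^\mu)g\|\lesssim\mu^{-6}\kappa\le\eps^2 .
\]
By Bernstein's inequality, $\chi_\mu\eta$ and $\chi_\mu b$ satisfy (A) with $\sqrt n\,\mu$ in place of $\mu$ and with $L=k_*$.
The condition on $\kappa$ holds for small $\eps$, because $k_*\mu/\kappa\le c_1^{-1}\eps^{1/4}\log^2(1/\eps)$.
As $\|\nabla g\|_{k_*,\kappa}\le2^{k_*/2}\kappa$, estimate \eqref{a1} with $k=k_*$ yields
\[
\|\nd(S_N^\mu-S_\infty^\mu)g\|\le N\kappa(Ck_*\kappa\eps)^{k_*}=N\kappa(Cc_1)^{k_*}\eps^4 .
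\]
Here $C$ does not depend on $c_1$, and we choose $c_1\le1/C$.
Since $N\kappa\le\eps^{-3/2}$, the right-hand side is at most $\eps^2$.
\end{proof}

\section{Rigorous justification of the Isobe--Kakinuma model}\label{S:just}
We begin with a stability estimate, in which the linearization may be performed at either rank $N$ or rank $\infty$.

\begin{lemma}\label{L:stab}
Let $U$ solve \eqref{WW}, and let $\widetilde U$ solve \eqref{sys} with rank $N$ or $\infty$, on $[0,T']\subset[0,T]$.
Suppose that both are bounded by $M$ in $\|\cdot\|_{(s)}$ and have depth at least $c$.
Suppose also that $\|b\|_{W^{s,\infty}}+\|\widetilde\phi(0)-\phi(0)\|\le M$, that $a_\infty(U)\ge c$, and that $\eps$ is small.
Choose $N'\in\{N,\infty\}$ and put
\begin{gather*}
(\zeta,\varphi)=\widetilde U-U,\qquad Z=Z_{N'}(U),\qquad e=(\zeta,\psi)=(\zeta,\varphi-Z\zeta),\\
(R_1,R_2)=\partial_t(\widetilde U-U)-\F_{N'}(\widetilde U)+\F_{N'}(U).
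\end{gather*}
Then, for $0\le m\le s-8$ and $1\le\kappa\le\infty$, and with the norm $X^m$ of rank $N'$,
\[
\|\chi_\kappa e(t)\|_{X^m}\lesssim\|\chi_\kappa e(0)\|_{X^m}+\int_0^t\bigl(\|e\|_{X^m}+\|\chi_\kappa(R_1,R_2-ZR_1)\|_{X^m}\bigr)\dd t' .
\]
Moreover, $\|(\zeta,\varphi)\|_m\lesssim\|e\|_{X^m}$.
\end{lemma}

\begin{proof}
All coefficients are those of rank $N'$ at $U$. The last assertion follows from \eqref{s1}.
Since $\partial_t\varphi$ is bounded in $L^2$, the pair $(\zeta,\varphi)$ is bounded in $H^s$.
A dot denotes the Fr\'echet derivative at $U$ in the direction $(\zeta,\varphi)$.
Put $l=\max\{m+4,l_0\}$, so that $2l-m\le s$.
By Lemma \ref{L:surf}, Taylor's formula and interpolation,
\[
\partial_t(\zeta,\varphi)=\dot\F_{N'}+R+Q,\qquad
\|Q\|_{m+1}\lesssim\|(\zeta,\varphi)\|_l^2\le\|(\zeta,\varphi)\|_m\|(\zeta,\varphi)\|_{2l-m}\lesssim\|e\|_{X^m}.
\]
Write $\dot\F_{N'}=(\dot\F_1,\dot\F_2)$ and $\Psi=\dot\Phi-\zeta Y$. The trace of $\Psi$ is $\psi$.
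Differentiating \eqref{weak} and using \eqref{shape}, we get
\[
(\dot\F_1,\vartheta)=B(\Psi,\Theta)+(\zeta u,\nabla\vartheta)+(\zeta\rho,\partial_\sigma\Theta|_1)\qquad(\Theta\in V_{N'}).
\]
If $N'=\infty$, then $\rho=0$. If $N'=N$, then \eqref{inv} and \eqref{s2} bound the last term by $C\|\zeta\|_m\|\nd\Theta\|_{-m-1}$.
Restriction to $V_{N'}^0$ gives $\|\nd\Psi\|_m\lesssim\|e\|_{X^m}$. The choice $\Theta=S_{N'}\vartheta$ gives
\[
\|\dot\F_1-\Lambda_{N'}\psi+\nabla\cdot(u\zeta)\|_m\lesssim\|\zeta\|_m .
\]
For the second component, direct calculation shows that
\[
\dot\F_2-Z\dot\F_1=-\zeta-u\cdot(\nabla\psi+\zeta\nabla Z)-r\dot Z,\qquad\dot Z=Z'\zeta+H^{-1}\partial_\sigma\Psi|_1 .
\]
By \eqref{inv} and \eqref{s2} again, $\|\rho\,\partial_\sigma\Psi|_1\|_{m+1}\lesssim\|e\|_{X^m}$.

Therefore $e$ solves \eqref{linear} with $a=1+(\partial_t+u\cdot\nabla)Z+rZ'$, and with a right-hand side that differs from $(R_1,R_2-ZR_1)$ by $O(\|e\|_{X^m})$ in $X^m$.
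This coefficient $a$ is $a_{N,\infty}(U)$ or $a_\infty(U)$, so that $a\ge c/2$ by \eqref{s3}.
Lemma \ref{L:energy} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
{\it Existence and {\rm(i)}.}
By \eqref{s3} we have $a_N\ge3c_0/4$ initially.
Consider the maximal subinterval of $[0,T]$, starting at $0$, on which $U^\IK$ exists and satisfies
\begin{equation}\label{boot}
\|U^\IK\|_{(s-1)}\le M_0+1,\qquad H^\IK\ge c_0/2,\qquad a_N(U^\IK)\ge c_0/2 .
\end{equation}
On it $E_s^N(U^\IK)\le C$ by Lemma \ref{L:apriori}.
We apply Lemma \ref{L:stab} with $U=U^\WW$, $\widetilde U=U^\IK$, $N'=N$ and $\kappa=\infty$.
Then $R=(\rr_1,\rr_2)(U^\WW)$, and Gronwall's inequality gives, for $m\le s-8$,
\begin{equation}\label{gron}
\|(U^\IK-U^\WW)(t)\|_m\le Ct\sup_{t'\le t}\bigl(\|\rr_1\|_m+\|\rr_2-Z_N\rr_1\|_{m+1}\bigr).
\end{equation}
By Theorem \ref{T:cons}, the right-hand side is at most $Ct\eps^{\min\{2\nu,s-m-3\}}$.
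For $m=s-8$ the exponent is $5$.
Interpolation with the bound in $H^s$ gives the exponent $5(s-m)/8\ge s-m-3$ for $s-8\le m\le s$.
In particular, $\|U^\IK-U^\WW\|_{s-1}\le C\eps^{5/8}$.
By Lemma \ref{L:surf}, the conditions \eqref{boot} then hold strictly if $\eps_0$ is small.
Hence the interval is $[0,T]$, and (i) is proved.

\smallskip
{\it Proof of {\rm(iii)}.}
By \eqref{gron} and Lemma \ref{L:ana}, we have $\mathfrak e_m\le CN^4(Ck^2\eps)^{2k}$ for $2\le k\le\nu$.
The choice $k=\nu\le3N$ gives the bound $C_1(C_1\delta)^{2\nu}$.
The choice $k=[c_2N]$, with $c_2\le1$ so small that $Cc_2^2\le1/2$, gives the bound $C_1e^{-N/C_1}$.
If $[c_2N]<2$, the latter bound is trivial.

\smallskip
{\it Proof of {\rm(ii)}.}
We now apply Lemma \ref{L:stab} with $N'=\infty$, $m=0$, and the number $\kappa\le1/\eps$ of Lemma \ref{L:lowfreq}.
Thus $Z=Z_\infty(U^\WW)$ and $R=(\rr_1,\rr_2)(U^\IK)$. We put $Z^\IK=Z_N(U^\IK)$.
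Since $\nu\ge s$, estimate \eqref{a2}, Theorem \ref{T:cons}, Lemma \ref{L:surf} and (i) show that
\begin{equation}\label{small}
\delta^{-1}\|(Z_N-Z_\infty)(U^\IK)\|_{l_0}\lesssim\eps^{s-l_0-2},\quad
\|R_1\|_{l_0}\lesssim\eps^{s-l_0-3},\quad
\|Z^\IK-Z\|_{l_0}\lesssim\eps^{s-l_0-6}.
\end{equation}
We have $R_2-ZR_1=(\rr_2-Z^\IK\rr_1)+(Z^\IK-Z)R_1$.
By \eqref{res} and \eqref{small}, its $H^1$ norm is $O(\eps^{2s-2l_0-9})$, and $2s-2l_0-9\ge s$.
Together with Lemma \ref{L:lowfreq}, this gives
\begin{equation}\label{lowpart}
\|\chi_\kappa e(t)\|_{X^0}\lesssim\kappa^{-s}+\int_0^t\|e\|_{X^0}\,\dd t' .
\end{equation}

We claim that $\|(1-\chi_\kappa)e\|_{X^0}\lesssim\kappa^{-s}$. For the component $\zeta$ this follows from $\|\zeta\|_s\lesssim1$.
For $\psi$, let $|\alpha|=s$ and write $\partial^\alpha\psi=v_\alpha+w_\alpha$, where
\begin{align*}
v_\alpha&=(\partial^\alpha\phi^\IK-Z^\IK\partial^\alpha\eta^\IK)-(\partial^\alpha\phi^\WW-Z\partial^\alpha\eta^\WW)
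-\sum_{0<|\gamma|\le s/2}\binom\alpha\gamma(\partial^\gamma Z)\partial^{\alpha-\gamma}\zeta,\\
w_\alpha&=(Z^\IK-Z)\partial^\alpha\eta^\IK-\sum_{|\gamma|>s/2}\binom\alpha\gamma(\partial^\gamma Z)\partial^{\alpha-\gamma}\zeta .
\end{align*}
The two energy bounds and $\p_\infty\le\p_N$ give $|v_\alpha|_0\lesssim1$.
Since $\|Z\|_{s-3}\lesssim1$, estimate \eqref{small} and (i) give
\[
\|w_\alpha\|_{-3}\lesssim\|Z^\IK-Z\|_{L^\infty}+\|\zeta\|_{[s/2]+3+t_0}\lesssim\eps^4 .
\]
By Plancherel's theorem and $\p_\infty\le|\xi|$, we obtain
\[
|(1-\chi_\kappa)\psi|_0\lesssim\sum_\alpha\bigl(\kappa^{-s}|v_\alpha|_0+\kappa^{4-s}\|w_\alpha\|_{-3}\bigr)\lesssim\kappa^{-s},
\]
which proves the claim.
Adding it to \eqref{lowpart} and using Gronwall's inequality, we get $\mathfrak e_0\lesssim\kappa^{-s}$.
Since $\mathfrak e_s\lesssim1$, interpolation gives $\mathfrak e_m\lesssim\kappa^{m-s}$, which is (ii).
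\end{proof}

\section{Optimality of the error estimates}\label{S:opt}
Throughout this section $b=0$. We first bound the error in the dispersion relation from below.

\begin{lemma}\label{L:disp}
Let $y=\delta|\xi|$. Then
\[
\p_N(\xi)^2-\p_\infty(\xi)^2\ge\delta^{-2}\sum_{j\ge\nu,\ j\ {\rm odd}}(2j+1)c_j^2,\qquad
c_j=\frac{y^{j+1}}{2\,j!}\int_0^1e^{-y(1-\sigma)}\sigma^j(1-\sigma)^j\,\dd\sigma .
\]
Moreover, $c_j\ge\frac12e^{-2j(j+1)/y}$ if $y\ge2(j+1)$.
\end{lemma}

\begin{proof}
The minimizer in \eqref{pN} for $N=\infty$ is $f=\cosh(y\sigma)/\cosh y$.
By orthogonality, $\p_N^2-\p_\infty^2$ is the energy of the difference of the two minimizers.
It is therefore at least $\delta^{-2}$ times the squared $L^2$ distance from $f'$ to the polynomials of degree less than $\nu$.
For the Legendre polynomials $P_j$, Rodrigues' formula gives
\[
\int_0^1f'(\sigma)P_j(2\sigma-1)\,\dd\sigma=\frac1{j!}\int_0^1f^{(j+1)}(\sigma)\sigma^j(1-\sigma)^j\,\dd\sigma .
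\]
For odd $j$ we have $f^{(j+1)}\ge\frac12y^{j+1}e^{-y(1-\sigma)}$, and the first assertion follows.
For the second, we put $\tau=y(1-\sigma)$ and use Jensen's inequality:
\[
2c_j=\int_0^\infty\Bigl(1-\frac\tau y\Bigr)_+^j\frac{\tau^je^{-\tau}}{j!}\,\dd\tau\ge\Bigl(1-\frac{j+1}y\Bigr)^j\ge e^{-2j(j+1)/y}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:opt}]
(i) Let $\kappa=10^3/(k_*\eps)$, which tends to infinity as $\eps\to0$, and let $\kappa\le|\xi|\le2\kappa$.
Then $y\ge10^3N^2/k_*$.
For $\nu\le j\le2\nu\le6N$ we have $y\ge2(j+1)$ and $4j(j+1)/y\le k_*/4$, so that $c_j^2\ge\frac14\eps^{1/4}$.
Lemma \ref{L:disp} gives
\[
\p_N^2-\p_\infty^2\gtrsim(N/\delta)^2\eps^{1/4}.
\]
On the other hand, $\kappa\lesssim\p_\infty^2\lesssim(N/\delta)^2$.
Hence $\p_N-\p_\infty\gtrsim(N/\delta)\eps^{1/4}\ge\eps^{-1/4}$.
Both $\p_\infty$ and $\p_N-\p_\infty$ thus tend to infinity as $\eps\to0$.
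For any fixed $T>0$ and small $\eps$, it follows that
\begin{equation}\label{phase}
\frac1T\int_0^T|\cos(t\p_N)-\cos(t\p_\infty)|^2\,\dd t\ge\frac12\qquad(\kappa\le|\xi|\le2\kappa).
\end{equation}

Choose a real $\eta_0$ with spectrum in this shell and $\|\eta_0\|_s=1$, and let $U_0=(\eta_0,0)$.
Then $\|\eta_0\|$ is comparable to $\kappa^{-s}$, and $E_s^N(U_0)=E_s^\infty(U_0)=1$.
Since $\|U_0\|_{(s-1)}\le1/\kappa$, the depth and $a_\infty(U_0)$ are at least $1/2$ for small $\eps$.
Theorems \ref{T:WW} and \ref{T:main} provide $U^\WW$ and $U^\IK$ on a fixed interval $[0,T]$.

Let $\widetilde U$ be either of these solutions, and let $N'$ be its rank.
Lemma \ref{L:stab} with $U=0$ has $R=0$, and gives $\|\widetilde U\|\lesssim\kappa^{-s}$.
By interpolation, $\|\widetilde U\|_{l_0}\lesssim\kappa^{l_0-s}$. Taylor's formula at the rest state then yields
\[
\partial_t\widetilde U=(\p_{N'}^2\widetilde\phi,-\widetilde\eta)+O_{H^1}(\kappa^{2l_0-2s}).
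\]
The linear flow conserves $\|\eta\|^2+\|\p_{N'}\phi\|^2$. Hence
\[
\|\widetilde\eta(t)-\cos(t\p_{N'})\eta_0\|\lesssim\kappa^{2l_0-2s}=o(\kappa^{-s}).
\]
By \eqref{phase}, at some time $t\le T$ the part of $\eta^\IK-\eta^\WW$ with frequencies in the shell has $L^2$ norm at least $c\kappa^{-s}$.
The $H^m$ norm of $\eta^\IK-\eta^\WW$ is then at least $c\kappa^{m-s}$.

\smallskip
(ii) Here constants may depend on $N$ and $\phi_0$, and we take $s\ge l_0+2\nu+8$.
By \eqref{s1} we have $a_\infty(0,\phi_0)=1+O(\delta)$. So Theorems \ref{T:WW} and \ref{T:main} apply for small $\delta$.
Estimate \eqref{gron} gives $\|(U^\IK-U^\WW)(t)\|_{l_0}\lesssim t\delta^{2\nu}$.
Since \eqref{a3} holds for complex $\eta$, Cauchy's inequality gives $\|\partial_t\rr_1(U^\WW)\|\lesssim\delta^{2\nu}$.
Therefore, in $L^2$,
\[
\partial_t(\eta^\IK-\eta^\WW)=\rr_1(U^\WW)+O(t\delta^{2\nu})=(\p_N^2-\p_\infty^2)\phi_0+O(t\delta^{2\nu}).
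\]
For $1\le|\xi|\le2$, Lemma \ref{L:disp} gives $\p_N^2-\p_\infty^2\ge\delta^{-2}c_\nu^2\gtrsim\delta^{2\nu}$.
Integration over a short time interval completes the proof.
\end{proof}

\end{document}
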